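\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\newcommand{\avg}{\Xint-}

\begin{document}

\title[Global Sobolev regularity with measurable dependence on $u$]{Global Sobolev regularity for $p$-Laplacian type equations with measurable dependence on the solution}
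\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the estimate $\|Du\|_{L^{pq}}\le C\|F\|_{L^{pq}}$ for all $W^{1,p}_0$-weak solutions, bounded or not, of
$$\dv\ba(x,u,Du)=\dv(|F|^{p-2}F)$$
in Reifenberg flat domains, when $\ba$ is small-BMO in $x$ and only measurable in $u$. Every $q>1$ is allowed if $n=2$ or if $\ba$ is isotropic. In general the estimate holds up to, and slightly beyond, $pq=\max\{p+1,\,n(p-1)/(n-2)\}$. For $n\ge4$ and every $p>1$ it fails for large $q$, even if $\ba$ is smooth in $u$. The whole range of $q$ is recovered for BMO solutions when $\ba$ is small-BMO in $u$.
\end{abstract}

\maketitle

\section{Introduction}

In many models of conduction and diffusion the properties of the medium depend on the unknown, and they may jump when the unknown crosses a critical value. The discontinuities of the equation then lie on level sets of the solution, whose shape is not known in advance. The nonlinear Calder\'on--Zygmund theory, which goes back to Iwaniec \cite{I} and to Caffarelli and Peral \cite{CP}, treats discontinuities in the space variable by freezing the coefficients. To freeze the dependence on the solution as well, one needs some continuity with respect to it and some control of its oscillation. This paper examines what remains true without either.

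We consider the Dirichlet problem
\begin{equation}\label{1}
\begin{cases}
\dv\ba(x,u,Du)=\dv(|F|^{p-2}F)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
in a bounded domain $\Omega\subset\mr^n$, with $n\ge2$ and $p>1$, and ask for which $q>1$
\begin{equation}\label{CZ}
\int_\Omega|Du|^{pq}\,dx\le C\int_\Omega|F|^{pq}\,dx .
\end{equation}

If $\ba(x,z,\xi)$ is independent of $z$ and small-BMO in $x$, and $\Omega$ is Reifenberg flat, all $q$ are allowed; see \cite{BR}. Nguyen and Phan \cite{NP} obtained interior estimates for bounded solutions when $\ba$ is Lipschitz continuous in $z$. Byun, Palagachev and Shin \cite{BPS} proved \eqref{CZ} for bounded solutions under H\"older continuity in $z$, which they relaxed to continuity in the published version. Weighted Morrey estimates under continuity in $z$ are due to Di Fazio and Nguyen \cite{DN} and to Nguyen \cite{N}. Phan \cite{P1,P2} replaced bounded solutions by BMO ones, for nonlinearities that are H\"older continuous in $z$. The constants in these results depend on a modulus of continuity in $z$ and on a bound for $u$. For a single jump in $z$ and $p=2$, Caffarelli, De Silva and Savin \cite{CDS} proved Lipschitz regularity in the plane, while Fern\'andez-Real \cite{FR} recently found non-Lipschitz solutions in $\mr^4$.

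The strongest statement one could hope for is that \eqref{CZ} holds for all $q$, with no assumption on $u$ and none on the dependence on $z$. We prove it for $n=2$, and in every dimension for isotropic $\ba$. We disprove it for $n\ge4$. For general $\ba$ and $n\ge3$ we prove it in the range $pq\le p^\sharp+\eps_0$, where
$$p^\sharp=\max\Big\{p+1,\ \frac{n(p-1)}{n-2}\Big\}.$$
The gain $p^\sharp-p\ge1$ does not deteriorate with the ellipticity ratio, unlike the gain given by Gehring's lemma. We also obtain all $q$ for BMO solutions when $\ba$ is small-BMO in $z$, a result which contains the main theorem of \cite{BPS}. We do not determine the exact threshold for general $\ba$. For $p=2$ and $n\ge4$ our results place it between $pq=3$ and $pq=4$, and for $n=3$ we do not know whether it is finite.

The variable $z$ is never frozen in the proof of the main result. We compare \eqref{1} with equations $\dv\ba(v,Dv)=0$. Their solutions need not have second derivatives, but the normal $\nu=Dv/|Dv|$ to the level sets satisfies an $L^2$ bound for $|Dv|^{(p-1)/2}D\nu$ which does not involve $D_z\ba$. This bound resembles the inequality of Sternberg and Zumbrun \cite{SZ} for stable solutions, although our equations are not variational. We transfer its consequences to weak solutions by a penalization and by the doubling of variables of Kru\v zkov and Carrillo \cite{Ca}, carried out one level at a time. The comparison with \eqref{1} rests on a compactness property of the class of nonlinearities, proved with oscillating test functions in the spirit of Murat and Tartar \cite{MT}.

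Section~\ref{Sec2} contains the hypotheses and the statements. Scaling and compactness are discussed in Section~\ref{Sec3}, and the limiting equations in Section~\ref{Sec4}. The comparison estimate of Section~\ref{Sec5} leads to the global estimates in Section~\ref{Sec6}. The counterexample is given in Section~\ref{Sec7}.

\section{Hypotheses and main results}\label{Sec2}

We write $B_r(y)$ for open balls, $B_r=B_r(0)$, $B_r^+=B_r\cap\{x_n>0\}$, $p'=p/(p-1)$ and $t_+=\max\{t,0\}$. A barred integral is an average. Solutions of \eqref{1} are understood in the usual weak sense, with $u\in W^{1,p}_0(\Omega)$ and $F\in L^p(\Omega,\mr^n)$, and both $u$ and $F$ are extended by zero to $\mr^n$.

\begin{definition}
The domain $\Omega$ is $(\delta,R)$-Reifenberg flat if for all $y\in\partial\Omega$ and $0<r\le R$ there are orthonormal coordinates centered at $y$ in which
$$B_r\cap\{x_n>\delta r\}\subset B_r\cap\Omega\subset\{x_n>-\delta r\}.$$
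\end{definition}

We always take $\delta\le1/8$, so that $|B_r(y)\setminus\Omega|\ge c(n)|B_r|$ for such $y$ and $r$. The map $\ba\colon\mr^n\times\mr\times\mr^n\to\mr^n$ is Borel measurable and subject to the following conditions.

\medskip
$\bullet$ \textit{Uniform ellipticity.} Let $\cA(\gamma)$, $\gamma>0$, be the class of Borel maps $\ba(z,\xi)$ such that $\ba(z,0)=0$ and
\begin{equation}\label{ell}
\begin{cases}
\langle\ba(z,\xi_1)-\ba(z,\xi_2),\xi_1-\xi_2\rangle\ge\gamma(|\xi_1|+|\xi_2|)^{p-2}|\xi_1-\xi_2|^2,\\
|\ba(z,\xi_1)-\ba(z,\xi_2)|\le\gamma^{-1}(|\xi_1|+|\xi_2|)^{p-2}|\xi_1-\xi_2|
\end{cases}
\end{equation}
for all $z$ and all $\xi_1\ne\xi_2$. We assume throughout that $\ba(x,\cdot,\cdot)\in\cA(\gamma)$ for a.a.\ $x$. The usual conditions on $D_\xi\ba$, as in \cite{BPS}, imply this after a change of $\gamma$.

\medskip
$\bullet$ \textit{$(\delta,R)$-vanishing property.} For every ball $B$ of radius at most $R$,
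\begin{equation}\label{van}
\avg_B\Theta_B\,dx\le\delta,\qquad
\Theta_B(x):=\sup_{z\in\mr,\ \xi\ne0}\frac{|\ba(x,z,\xi)-\overline\ba_B(z,\xi)|}{|\xi|^{p-1}},
\end{equation}
where $\overline\ba_B\in\cA(\gamma)$ is the average of $\ba$ over $x\in B$.

\medskip
We call $\ba$ \textit{isotropic} if it commutes with all orthogonal maps of the variable $\xi$, that is, if it has the form $g(x,z,|\xi|)\xi$. Our main result is the following.

\begin{theorem}\label{Thm1}
There is $\eps_0=\eps_0(n,p,\gamma)>0$ with the following property. Let $q\in(1,\infty)$, and suppose that
$$n=2,\qquad\text{or}\quad\ba\text{ is isotropic},\qquad\text{or}\quad n\ge3\text{ and }pq\le p^\sharp+\eps_0 .$$
Then there is $\delta=\delta(n,p,q,\gamma)>0$ such that, if $\ba$ is $(\delta,R)$-vanishing and $\Omega$ is $(\delta,R)$-Reifenberg flat, every weak solution of \eqref{1} with $|F|^p\in L^q(\Omega)$ satisfies \eqref{CZ}, with $C=C(n,p,q,\gamma,|\Omega|/R^n)$.
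\end{theorem}

For the remaining exponents we use a small-BMO condition in $z$ below some scale $\ell>0$: for a.a.\ $x$, all $\xi$ and all intervals $I$ of length at most $\ell$,
\begin{equation}\label{zbmo}
\avg_I\Big|\ba(x,z,\xi)-\avg_I\ba(x,t,\xi)\,dt\Big|\,dz\le\delta|\xi|^{p-1}.
\end{equation}

\begin{theorem}\label{Thm2}
For every $q\in(1,\infty)$ there is $\delta=\delta(n,p,q,\gamma)>0$ such that the following holds. Let $\ba$ be $(\delta,R)$-vanishing and satisfy \eqref{zbmo}, and let $\Omega$ be $(\delta,R)$-Reifenberg flat. If $|F|^p\in L^q(\Omega)$ and $u$ is a weak solution of \eqref{1} with $[u]_{BMO(\mr^n)}\le M$, then \eqref{CZ} holds with $C=C(n,p,q,\gamma,|\Omega|/R^n,M/\ell)$.
\end{theorem}

To recover the theorem of \cite{BPS}, let $|u|\le M$ and
$$|\ba(x,z_1,\xi)-\ba(x,z_2,\xi)|\le\omega(|z_1-z_2|)|\xi|^{p-1}\quad\text{for }|z_1|,|z_2|\le M,$$
where $\omega$ is a modulus of continuity. Truncating $z$ at $\pm M$, we get \eqref{zbmo} as soon as $\omega(\ell)\le\delta$. In \cite{BPS} the supremum over $z$ in \eqref{van} stands outside the integral. If that version holds with $\delta'$, an $\ell$-net of $N$ points in $[-M,M]$ gives \eqref{van} with $N\delta'+2\omega(\ell)$, which is small when $\ell$ and then $\delta'$ are small.

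The last theorem shows that some restriction on $q$ is needed in Theorem~\ref{Thm1}, and that $C$ cannot be independent of $M$ in Theorem~\ref{Thm2} or in \cite{BPS}.

\begin{theorem}\label{Thm3}
Let $k$ be an integer with $2\le k\le n/2$, let $\Omega=B_1$, and let
$$pq>2k\max\Big\{1,\frac{p-1}{k-1}\Big\}.$$
For some $\gamma>0$ there exist:
\begin{enumerate}
\item $\ba\in\cA(\gamma)$, smooth in $z$ with $|D_z\ba|\le\gamma^{-1}|\xi|^{p-1}$, such that no constant $C$ makes \eqref{CZ} true for all bounded solutions of \eqref{1} with bounded $F$;
\item $\ba\in\cA(\gamma)$, with a single jump in $z$, and a bounded solution of \eqref{1} with bounded $F$ such that $Du\notin L^{pq}(\Omega)$.
\end{enumerate}
\end{theorem}

\section{Scaling and compactness properties}\label{Sec3}

For $\lambda,r>0$ and $y\in\mr^n$, the functions $u(y+rx)/(\lambda r)$ and $F(y+rx)/\lambda$ solve \eqref{1} in $(\Omega-y)/r$ with the nonlinearity $\lambda^{1-p}\ba(y+rx,\lambda rz,\lambda\xi)$. This transformation replaces $R$ by $R/r$, and it preserves $\gamma$, $\delta$, isotropy and the ratio $M/\ell$. The class $\cA(\gamma)$ is convex and is invariant under shifts of $z$ and rotations of the coordinates.

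Recall that $Du=0$ a.e.\ on $u^{-1}(E)$ whenever $E\subset\mr$ is a null set. Hence $\ba$ may be altered for a null set of values of $z$, and the chain rule holds for Lipschitz functions of $u$.

The map $\mathbf A(x,\xi)=\ba(x,u(x),\xi)$ is measurable in $x$ and satisfies \eqref{ell}. So we may use the Caccioppoli and weak Harnack inequalities, boundedness for bounded sources, and continuity up to a Lipschitz boundary for H\"older continuous boundary data \cite{G,LU,T}. We also need the following classical estimates.

\begin{proposition}\label{class}
Let $\mathbf A(x,\xi)$ be measurable in $x$ and satisfy \eqref{ell}, and let $|B_r(y)\setminus\Omega|\ge c(n)|B_r|$ for $y\in\partial\Omega\cap B_\rho$ and $r\le\rho$. Let $h\in W^{1,p}(B_\rho)$ solve $\dv\mathbf A(x,Dh)=0$ in $\Omega\cap B_\rho$, with $h=0$ on $B_\rho\setminus\Omega$. There are $p_1>p$, $\beta>0$ and $C$, depending on $n,p,\gamma$, such that for $r\le\rho/2$
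$$\avg_{B_{\rho/2}}|Dh|^{p_1}\le C\Big(\avg_{B_\rho}|Dh|^p\Big)^{\frac{p_1}p},\qquad
\osc_{B_r}h\le C\Big(\frac r\rho\Big)^\beta\inf_{c\in\mr}\Big(\avg_{B_\rho}|h-c|^p\Big)^{\frac1p}.$$
If $\mathbf A$ is independent of $x$ and $\Omega\cap B_\rho$ is $B_\rho$ or $B_\rho^+$, then
$$\sup_{B_{\rho/2}}|Dh|^p\le C\avg_{B_\rho}|Dh|^p.$$
\end{proposition}

See \cite{G,KK,T} for the first two estimates. The last is proved in \cite{To,L} for differentiable $\mathbf A$, and extends to our case by mollification in $\xi$ and uniqueness for the Dirichlet problem.

Sequences in $\cA(\gamma)$ may oscillate arbitrarily in $z$. The class is nevertheless compact in the following sense.

\begin{proposition}\label{hom}
There are $\gamma'$ and $C_*$, depending on $n,p,\gamma$, such that every sequence $\ba_j\in\cA(\gamma)$ has a subsequence and a limit $\ba\in\cA(\gamma')$ with these properties. Let $U$ be bounded and open, let $u_j\rightharpoonup u$ in $W^{1,p}(U)$, and let $\dv\ba_j(u_j,Du_j)$ converge strongly in $W^{-1,p'}(U')$ for all $U'\Subset U$. Then
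\begin{enumerate}
\item $\ba_j(u_j,Du_j)\rightharpoonup\ba(u,Du)$ in $L^{p'}(U)$;
\item $(|Du_j|-C_*|Du|)_+\to0$ in $L^p(U)$, provided $|Du_j|^p$ is equi-integrable.
\end{enumerate}
If the $\ba_j$ are isotropic, so is $\ba$. If $\ba_j(z,\cdot)$ converges pointwise for a.a.\ $z$, then $\ba$ is the pointwise limit.
\end{proposition}

\begin{proof}
\textit{Step 1: a linear description of the class.} Fix $z$ and omit it from the notation. Given $\ba\in\cA(\gamma)$ and $\zeta\ne0$, there is a unique $m=m(\zeta)>0$ such that $X=\zeta/m$ satisfies $\langle\ba(X),\zeta\rangle=|\zeta|^p$, and $m$ is comparable to $1$. Put $\bb(\zeta)=m\,\ba(X)$.

The map $\zeta\mapsto X$ is bi-Lipschitz. Indeed, it suffices to compare two points of comparable length, and by scaling we may take that length of order $1$. With $e=\zeta/|\zeta|$ we have $|\zeta|^{p-1}=\langle\ba(|X|e),e\rangle$. By \eqref{ell} the right-hand side is Lipschitz in $(|X|,e)$ and increases in $|X|$ at a rate bounded below, which gives the assertion.

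Writing $w=|\zeta_1|+|\zeta_2|$, $d=|\zeta_1-\zeta_2|$, $m_i=m(\zeta_i)$ and $\bb_i=\bb(\zeta_i)$, we conclude that
\begin{equation}\label{lin}
\begin{gathered}
C^{-1}\le m\le C,\qquad\langle\bb,\zeta\rangle=m|\zeta|^p,\qquad|\bb|\le C|\zeta|^{p-1},\\
|m_1-m_2|\le Cd/w,\qquad|\bb_1-\bb_2|\le Cw^{p-2}d,\\
m_2|\zeta_1|^p+m_1|\zeta_2|^p-\langle\bb_1,\zeta_2\rangle-\langle\bb_2,\zeta_1\rangle\ge C^{-1}w^{p-2}d^2 .
\end{gathered}
\end{equation}
The left-hand side of the last line equals $m_1m_2\langle\ba(X_1)-\ba(X_2),X_1-X_2\rangle$.

Conversely, let $(m,\bb)$ satisfy \eqref{lin}, and put $X=\zeta/m$ and $Y=\bb/m$. Then
$$|X_1-X_2|\le Cd,\quad|Y_1-Y_2|\le Cw^{p-2}d,\quad\langle Y_1-Y_2,X_1-X_2\rangle\ge cw^{p-2}d^2.$$
Hence $|X_1-X_2|\ge cd$, and $\zeta\mapsto X$ maps each ray onto itself. So $\ba(X):=Y$ defines a map satisfying \eqref{ell} with some $\gamma'$.

The conditions \eqref{lin} are convex in $(m,\bb)$. Take a subsequence along which $m_j(\cdot,\zeta)$ and $\bb_j(\cdot,\zeta)$ converge weakly$^*$ in $L^\infty(\mr)$ for a countable dense set of $\zeta$, and thus for all $\zeta\ne0$. After a change on a null set of $z$, the limit $(m,\bb)$ satisfies \eqref{lin} and defines $\ba\in\cA(\gamma')$. The last two assertions of the proposition are clear from this construction.

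\textit{Step 2: passage to the limit.} Let $\sigma$ be a weak limit point of $\sigma_j=\ba_j(u_j,Du_j)$. Fix $\zeta$, let $M_j(z)$ and $\mathbf B_j(z)$ be the primitives of $m_j(z,\zeta)$ and $\bb_j(z,\zeta)$ vanishing at $z=0$, and put $X_j=\zeta/m_j(u_j,\zeta)$. Then
\begin{align*}
P_j&:=m_j(u_j,\zeta)\langle\sigma_j-\ba_j(u_j,X_j),Du_j-X_j\rangle\\
&\phantom{:}=\langle\sigma_j,D[M_j(u_j)]-\zeta\rangle-\dv[\mathbf B_j(u_j)]+|\zeta|^p ,
\end{align*}
and \eqref{ell} gives $P_j\ge c(|Du_j|-C_1|\zeta|)_+^p$. The primitives are equi-Lipschitz and converge locally uniformly. By the div-curl lemma, $P_j$ converges in distributions to
$$P=m(u,\zeta)\langle\sigma-\ba(u,X),Du-X\rangle,\qquad X=\zeta/m(u,\zeta).$$
Thus, at almost every point, $P\ge0$ for a dense set of $\zeta$, and hence for all $X$. Minty's argument gives $\sigma=\ba(u,Du)$.

Let $C_2$ be the upper bound for $m$ and set $C_*=C_1C_2$. In case (2), any weak $L^1$ limit point $H$ of $(|Du_j|-C_*|Du|)_+^p$ satisfies
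$$H\le CP+C(C_1|\zeta|-C_*|Du|)_+^p\le CP+C(|X|-|Du|)_+^p$$
almost everywhere, for all $\zeta$. Letting $X\to Du(x)$ yields $H=0$.
\end{proof}

\section{Estimates for the limiting problems}\label{Sec4}

In this section $\ba\in\cA(\gamma)$, and we study the equation
\begin{equation}\label{lim}
\dv\ba(u,Du)=0 .
\end{equation}
The two results of the section are as follows.

\begin{proposition}\label{int}
If $n\ge3$, there is $s=s_0(n,p,\gamma)>p^\sharp$ such that every weak solution $u\in W^{1,p}(B_4)$ of \eqref{lim} satisfies
\begin{equation}\label{RH}
\|Du\|_{L^s(B_1)}\le C(n,p,\gamma,s)\|Du\|_{L^p(B_4)} .
\end{equation}
If $n=2$ or $\ba$ is isotropic, this holds for every $s\in(p,\infty)$.
\end{proposition}

\begin{proposition}\label{bdry}
For the same exponents $s$, every weak solution $u\in W^{1,p}(B_8^+)$ of \eqref{lim} vanishing on $\{x_n=0\}$ satisfies
$$\|Du\|_{L^s(B_1^+)}\le C(n,p,\gamma,s)\|Du\|_{L^p(B_8^+)}.$$
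\end{proposition}

The proofs use two lemmas. The first is an a priori estimate for smooth equations.

\begin{lemma}\label{smooth}
Let $\ba(z,\xi)$ be smooth, with $\ba(z,0)=0$ and, for some $\mu\in(0,1]$,
\begin{equation}\label{nd}
\langle D_\xi\ba\,\eta,\eta\rangle\ge\gamma(\mu+|\xi|)^{p-2}|\eta|^2,\qquad|D_\xi\ba|\le\gamma^{-1}(\mu+|\xi|)^{p-2}.
\end{equation}
Let $v\in C^\infty(B_2)$ solve $-\dv\ba(v,Dv)=f$, with
$$\|v\|_{L^\infty}+\|Dv\|_{L^p}+\|f\|_{L^\infty}+\|Df\|_{L^1}\le C_0.$$
Then $\|Dv\|_{L^s(B_1)}\le C(n,p,\gamma,s,C_0)$ for $s=p^\sharp$ if $n\ge3$, and for all $s<\infty$ if $n=2$ or $\ba$ is isotropic.
\end{lemma}

\begin{proof}
Put $\sigma=\ba(v,Dv)$, $w=|Dv|$ and $H=D^2v$. On $\{w>0\}$ put $\nu=Dv/w$ and $\Phi=\langle\sigma,\nu\rangle$, and let $\Phi=0$ elsewhere. The function $\Phi$ is locally Lipschitz, and both $\Phi$ and $|\sigma|$ are comparable to $(\mu+w)^{p-2}w$. Hence $\Psi=1+\Phi$ is comparable to $(1+w)^{p-1}$.

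\textit{Step 1: curvature of the level sets.} For a smooth field $N$, let
$$V=(\sigma\cdot D)N-\sigma\dv N.$$
Then $\dv V=\tr(D\sigma DN)-\dv\sigma\dv N$. So for Lipschitz $\varphi$ with compact support,
\begin{equation}\label{null}
\int\varphi\tr(D\sigma DN)=-\int\varphi f\dv N-\int\langle D\varphi,V\rangle .
\end{equation}
Take $N=Dv/w_\eps$, where $w_\eps=(\eps^2+w^2)^{1/2}$. Then $DN=\Pi H$ with $\Pi=(I-N\otimes N)/w_\eps$, and
$$\tr(D\sigma DN)=\tr(D_\xi\ba\,H\Pi H)+\langle D_z\ba,H\Pi Dv\rangle .$$
Since $0\le\Pi^2\le\Pi/w_\eps$, the first term on the right is at least
$$\gamma(\mu+w)^{p-2}w_\eps|DN|^2\ge c\Phi|DN|^2.$$
On compact sets $|D_z\ba(v,Dv)|\le C(\ba,v)w$, because $\ba(z,0)=0$, while $|\Pi Dv|=\eps^2w/w_\eps^3$. So the second term tends to zero locally uniformly as $\eps\to0$.

Let $\varphi=\eta^2$, where $\eta\in C_0^\infty(B_2)$ equals $1$ on $B_{3/2}$. The first term on the right of \eqref{null} equals $\int\langle D(\eta^2f),N\rangle\le C$, and $|V|\le C\Phi|DN|$. Young's inequality and Fatou's lemma give
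\begin{equation}\label{curv}
\int_{B_{3/2}\cap\{w>0\}}\Phi|D\nu|^2\le C .
\end{equation}

\textit{Step 2: the normal flux.} At a point where $w>0$, let $e$ be a unit vector orthogonal to $\nu$. Then $D_ev=0$ and $|He|\le w|D\nu|$. Thus $D_e\sigma=D_\xi\ba\,He$ and $|D_e\sigma|\le C\Phi|D\nu|$. The equation expresses $\langle D_\nu\sigma,\nu\rangle$ through $f$ and such tangential derivatives. Therefore
\begin{equation}\label{flux}
|D\Phi|\le C\Phi|D\nu|+|f|\quad\text{on }\{w>0\},
\end{equation}
and $D\Phi=0$ a.e.\ elsewhere. By \eqref{curv}, $\Psi^{1/2}$ is bounded in $W^{1,2}(B_{3/2})$. The Sobolev inequality bounds $w$ in $L^{n(p-1)/(n-2)}$ if $n\ge3$, and in every $L^s$ if $n=2$.

\textit{Step 3: the exponent $p+1$.} Let $W=\Psi^{1/(p-1)}$, which is comparable to $1+w$, and let $\eta\in C_0^\infty(B_{3/2})$ equal $1$ on $B_1$. Test the equation with $\eta^2vW$. We have $|\sigma||DW|\le CW|D\Psi|$ and $W^2\Psi=W^{p+1}$, and $v$ is bounded. Hence
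$$\int\eta^2W^{p+1}\le C+C\int\eta^2W|D\Psi|\le C+C\Big(\int\eta^2W^{p+1}\Big)^{\frac12}\Big(\int\eta^2\frac{|D\Psi|^2}{\Psi}\Big)^{\frac12}.$$
This bounds $w$ in $L^{p+1}(B_1)$.

\textit{Step 4: the isotropic case.} Now $\sigma=\Phi\nu$, and $\Phi$ is a function of $(v,w)$ increasing in $w$. The tangential part of $D\Phi$ is therefore a nonnegative multiple of $D_\nu\nu$. Also $D_\nu\Phi=-f-\Phi\dv\nu$. For $N=\nu$ we have $V=\Phi(D_\nu\nu-\nu\dv\nu)$, and so
$$\langle D\Phi,V\rangle\ge\Phi\dv\nu\,(f+\Phi\dv\nu)\ge-f^2/4 .$$
Use \eqref{null} with $N=\nu$ and $\varphi=\eta^2(\Psi^t-2^t)_+$, where $t>0$, $\eta\in C_0^\infty(B_{3/2})$ and $0\le\eta\le1$. This $\varphi$ is supported in $\{\Phi\ge1\}$. Young's inequality gives
$$\int\varphi\,\Phi|D\nu|^2\le C\int(\eta^2+|D\eta|^2)\Psi^{t+1}.$$
Together with \eqref{curv}, used on $\{\Psi\le3\}$, and \eqref{flux}, this yields
$$\int\eta^2|D\Psi^{(t+1)/2}|^2\le C+C\int(\eta^2+|D\eta|^2)\Psi^{t+1}.$$
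Finitely many applications of the Sobolev inequality, starting from Step~2, reach any $s<\infty$.
\end{proof}

The second lemma is an inequality of Kato type. It requires no continuity in $z$.

\begin{lemma}\label{kato}
Let $\ba\in\cA(\gamma)$ and $u,v\in W^{1,p}(U)$, and put $\sigma_u=\ba(u,Du)$, $\sigma_v=\ba(v,Dv)$. Suppose that $\dv\sigma_u=0$ and $-\dv\sigma_v=g\in L^\infty(U)$. For each $0\le\eta\in C_0^\infty(U)$ there is a function $\chi$ with $\mathbf 1_{\{u>v\}}\le\chi\le\mathbf 1_{\{u\ge v\}}$ and
$$\int\chi\big(g\eta+\langle\sigma_u-\sigma_v,D\eta\rangle\big)\,dx\le0 .$$
\end{lemma}

\begin{proof}
The image under $u$ of Lebesgue measure on $\{Du\ne0\}$ is absolutely continuous. So there are measures $\omega^u_z$, carried by $\{u=z\}$, with
$$\int_{\{Du\ne0\}}\varphi\,dx=\int_\mr\int\varphi\,d\omega_z^u\,dz$$
for integrable $\varphi$. Define $\omega^v_z$ likewise. Let $\zeta(x,y)=\eta(x)k_\rho(x-y)$, where $k_\rho$ is a standard mollifier and $\rho$ is small. We regard $u$ as a function of $x$ and $v$ as a function of $y$.

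For $\theta\in C_0^\infty(\mr)$, test the two equations with $\zeta\int_{-\infty}^u\theta$ and $\zeta\int_v^\infty\theta$ respectively. Use also that the gradients of these test functions have integral zero. As $\theta$ is arbitrary, for a.a.\ $z$ and all $x,y$ we obtain
\begin{gather*}
\int\langle\sigma_u,Du\rangle\zeta\,d\omega^u_z=-\int_{\{u>z\}}\langle\sigma_u,D_x\zeta\rangle\,dx=:I(z,y),\\
\int\langle\sigma_v,Dv\rangle\zeta\,d\omega^v_z=\int_{\{v<z\}}\big(\langle\sigma_v,D_y\zeta\rangle-g\zeta\big)\,dy=:J(z,x),\\
\int\zeta Du\,d\omega^u_z=-\int_{\{u>z\}}D_x\zeta\,dx,\qquad\int\zeta Dv\,d\omega^v_z=\int_{\{v<z\}}D_y\zeta\,dy .
\end{gather*}
By one-sided continuity in $z$, the functions $I$ and $J$ are nonnegative for \textit{all} $z$.

When $u(x)=v(y)$, the same monotone map defines $\sigma_u(x)$ and $\sigma_v(y)$. Hence
\begin{align*}
0&\le\int_\mr\iint\langle\sigma_u(x)-\sigma_v(y),Du(x)-Dv(y)\rangle\zeta\,d\omega_z^u(x)\,d\omega_z^v(y)\,dz\\
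&=\int_{\{Dv\ne0\}}I(v(y),y)\,dy+\int_{\{Du\ne0\}}J(u(x),x)\,dx\\
&\qquad+\iint_{\{u(x)>v(y)\}}\big(\langle\sigma_v,D_x\zeta\rangle-\langle\sigma_u,D_y\zeta\rangle\big)\,dx\,dy .
\end{align*}
Extending the integrals of $I$ and $J$ to all of $U$ only increases the right-hand side. Since $(D_x+D_y)\zeta=k_\rho(x-y)D\eta(x)$, we get
$$\iint_{\{u(x)>v(y)\}}\big(g(y)\eta(x)+\langle\sigma_u(x)-\sigma_v(y),D\eta(x)\rangle\big)k_\rho(x-y)\,dx\,dy\le0 .$$
Let $\rho\to0$, and take for $\chi$ a weak$^*$ limit point of $\int_{\{v(y)<u(x)\}}k_\rho(x-y)\,dy$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{int}]
It suffices to prove \eqref{RH} for the exponents of Lemma~\ref{smooth}. Indeed, the estimate then holds on all balls by scaling, and Gehring's lemma \cite[Chapter~6]{G} improves $p^\sharp$ to some $s_0$. We may assume that $\|Du\|_{L^p(B_4)}\le1$ and that $u$ has mean zero, so $|u|\le C_0$ on $B_{7/2}$.

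\textit{Step 1: penalized problems.} Let $O=B_3\setminus\overline{B_2}$. For $k\ge1$, let $\Lambda=1$ on $B_2$ and $\Lambda=k$ on $O$. We construct $v_k\in u+W_0^{1,p}(B_3)$ such that
\begin{gather}
-\dv\ba(v_k,Dv_k)=\Lambda(u-v_k)\quad\text{in }B_3,\qquad|v_k|\le C_0,\label{pen}\\
\int_{B_3}\big(|Dv_k|^p+\Lambda|v_k-u|^2\big)+\int_{B_1}|Dv_k|^s\le C,\label{penb}
\end{gather}
with $C$ independent of $k$.

Let $u_j$ be mollifications of $u$, and let $\widehat\ba_j\in\cA(\gamma)$ be mollifications of $\ba$ in $z$. Let $\ba_j$ be obtained by mollifying $\widehat\ba_j$ in $\xi$, with a radial kernel at scale $1/j$, and subtracting the value at $\xi=0$. Then $\ba_j$ satisfies \eqref{nd} with $\mu=1/j$ and a constant depending only on $n,p,\gamma$. It is isotropic if $\ba$ is, and $|\ba_j-\widehat\ba_j|\le o(1)(1+|\xi|)^{p-1}$.

The Leray--Lions theorem \cite{LL} gives a solution $v\in u_j+W^{1,p}_0(B_3)$ of
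$$-\dv\ba_j(v,Dv)=\Lambda(u_j-Tv),$$
where $T$ is the truncation at $\pm C_0$. Testing with $(\pm v-C_0)_+$ shows that $Tv=v$, and testing with $v-u_j$ gives the energy bound in \eqref{penb}, with $u_j$ in place of $u$. The function $v$ is smooth in $B_2$ by \cite[Chapter~4]{LU}. Lemma~\ref{smooth} applies with $f=u_j-v$ and gives the $L^s$ bound. Letting $j\to\infty$ and applying Proposition~\ref{hom} to $\widehat\ba_j$, we obtain $v_k$.

Write $\sigma=\ba(u,Du)$ and $\sigma_k=\ba(v_k,Dv_k)$. Apply Lemma~\ref{kato} to $u,v_k$, and then to $-u,-v_k$ with the nonlinearity $-\ba(-z,-\xi)$. This gives
\begin{equation}\label{L1}
\int\Lambda|u-v_k|\eta\le2\int|\sigma-\sigma_k||D\eta|\qquad\text{for }0\le\eta\in C_0^\infty(B_3).
\end{equation}
In particular the sources in \eqref{pen} are bounded in $L^1_{\rm loc}(B_3)$.

\textit{Step 2: $\sigma_k\to\sigma$ in $L^{p'}_{\rm loc}(O)$.} By \eqref{pen} and \eqref{penb}, $v_k\to u$ strongly in $L^p(O)$ and weakly in $W^{1,p}(O)$. Fix $0\le\varphi\in C_0^\infty(O)$ and $\theta>0$. By the Scorza-Dragoni theorem there is an open set $Z\subset\mr$ with $|Z|<\theta$ such that $\ba$ is continuous on $(\mr\setminus Z)\times\mr^n$. Let $\widetilde\ba\in\cA(\gamma)$ be the continuous map which equals $\ba$ for $z\notin Z$ and is affine in $z$ on each component of $Z$.

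Testing \eqref{pen} with $\varphi\int_0^{v_k}\mathbf 1_Z$, we find $\int\varphi\mathbf 1_Z(v_k)|Dv_k|^p\le C\theta$, with $C$ independent of $k$ and $\theta$. The same holds for $u$. Thus
\begin{equation}\label{SD}
\int\varphi\big(|\widetilde\ba(v_k,Dv_k)-\sigma_k|^{p'}+|\widetilde\ba(u,Du)-\sigma|^{p'}\big)\le C\theta .
\end{equation}
Testing the difference of the two equations with $\varphi(v_k-u)$ gives
$$\limsup_k\int\varphi\langle\sigma_k-\sigma,Dv_k-Du\rangle\le0.$$
Since $\widetilde\ba(v_k,Du)\to\widetilde\ba(u,Du)$ in $L^{p'}(O)$, it follows from \eqref{SD} and the monotonicity of $\widetilde\ba(v_k,\cdot)$ that
$$\limsup_k\int\varphi(|Dv_k|+|Du|)^{p-2}|Dv_k-Du|^2\le C\theta^{1/p'} .$$
As $\theta$ and $\varphi$ are arbitrary, $Dv_k\to Du$ in $L^p_{\rm loc}(O)$. Now \eqref{SD} gives $\limsup_k\int\varphi|\sigma_k-\sigma|^{p'}\le C\theta$, and the claim follows.

\textit{Step 3.} Choose $\eta=1$ near $\overline{B_2}$ in \eqref{L1}. By Step~2, $v_k\to u$ in $L^1(B_2)$. The $L^s$ bound in \eqref{penb} therefore passes to $u$.
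\end{proof}

\begin{proof}[Proof of Proposition~\ref{bdry}]
Let $\|Du\|_{L^p(B_8^+)}\le1$. Then $u$ is H\"older continuous and $|u|\le C$ on $\overline{B_6^+}$. For $\theta\in(0,1)$ there is $v\in u_++\theta+W_0^{1,p}(B_6^+)$ with
$$-\dv\ba(v,Dv)=(u-v_+)_+,\qquad v\ge\theta,\qquad\|Dv\|_{L^p(B_6^+)}\le C .$$
To obtain it, solve the problem for the mollifications $\widehat\ba_j$ by the Leray--Lions theorem, test with $(\theta-v)_+$ and $v-u_+-\theta$, and use Proposition~\ref{hom}.

The function $v$ is continuous on $\overline{B_6^+}$ and exceeds $u$ on the boundary. So $\{u\ge v\}$ is a compact subset of $B_6^+$. Lemma~\ref{kato}, with $\eta=1$ near this set, gives $\int(u-v)_+\le0$. Thus $u\le v$, and $v$ solves \eqref{lim}.

Let $*$ denote reflection across $\{x_n=0\}$, and let $\widetilde v$ be the odd extension of $v-\theta$ to $B_6$. Define $\widetilde\ba\in\cA(\gamma)$ by
$$\widetilde\ba(z,\xi)=\ba(\theta+z,\xi)\ \ (z\ge0),\qquad\widetilde\ba(z,\xi)=-\ba(\theta-z,-\xi^*)^*\ \ (z<0).$$
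It is isotropic if $\ba$ is. Because $v-\theta\ge0$, for $\varphi\in C_0^\infty(B_6)$ we have
$$\int_{B_6}\langle\widetilde\ba(\widetilde v,D\widetilde v),D\varphi\rangle=\int_{B_6^+}\langle\ba(v,Dv),D[\varphi(x)-\varphi(x^*)]\rangle=0 .$$
Proposition~\ref{int} then bounds $Dv$ in $L^s(B_3^+)$, and Hardy's inequality bounds $(v-\theta)/x_n$ in the same space. Now $(u-\theta)_+\le v-\theta$. Letting $\theta\to0$ and arguing likewise for $-u$, we get $\|u/x_n\|_{L^s(B_3^+)}\le C$.

Finally, let $y\in B_1^+$ and $B=B_{y_n/16}(y)$. Proposition~\ref{int} and the Caccioppoli inequality give $\int_B|Du|^s\le C\int_{8B}|u/x_n|^s$, where $8B$ is the concentric dilate of $B$. Summing over a Whitney covering of $B_1^+$ by such balls completes the proof.
\end{proof}

\section{Comparison estimates}\label{Sec5}

We return to \eqref{1} and treat two cases together.
\begin{itemize}
\item[(I)] $s=s_0(n,p,\gamma')$, with $\gamma'$ from Proposition~\ref{hom}; or $s\in(p,\infty)$ is arbitrary, and $n=2$ or $\ba$ is isotropic. Here we put $K=1$.
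\item[(II)] $s\in(p,\infty)$ is arbitrary, \eqref{zbmo} holds, and $[u]_{BMO}\le K\ell$ with $K\ge1$.
\end{itemize}

\begin{lemma}\label{main}
There is $C_0=C_0(n,p,\gamma,s)$ such that for each $\eps>0$ there is $\delta>0$, and for each $K$ there are $L\ge16$ and $\tau>0$, with the following property. Let $\ba$ be $(\delta,L)$-vanishing, let $\Omega$ be $(\delta,L)$-Reifenberg flat, and let either $B_8\subset\Omega$ or $0\in\partial\Omega$. Let $u$ solve \eqref{1}, assume {\rm(I)} or {\rm(II)}, and suppose that
$$\avg_{B_\rho}\big(|Du|^p+\tau^{-1}|F|^p\big)\le2^n\qquad\text{for all }\rho\ge1 .$$
Then there is a function $g\ge0$ with
$$\int_{B_1}g^s\le C_0,\qquad\int_{B_1}(|Du|-g)_+^p\le\eps .$$
Here $\delta$ depends on $n,p,\gamma,s,\eps$, while $L$ and $\tau$ depend also on $K$.
\end{lemma}

\begin{proof}
The constant $C_0$ is fixed at the end of the proof. Suppose the assertion fails for some $\eps$. Then there are $\delta_j\to0$ and $K_j\ge1$ such that, for any choice of $L_j$ and $\tau_j$, there is a counterexample $(\Omega_j,\ba_j,u_j,F_j)$. Take $L_j=16+(jK_j)^{1/\beta}$, with $\beta$ from Proposition~\ref{class}.

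Let $h_j\in u_j+W_0^{1,p}(\Omega_j\cap B_{L_j})$ solve
$$\dv\ba_j(x,u_j(x),Dh_j)=0\quad\text{in }\Omega_j\cap B_{L_j},$$
with $h_j=0$ outside $\Omega_j$. Testing both equations with $u_j-h_j$ gives, for every $\theta>0$,
$$\int_{B_{L_j}}|Du_j-Dh_j|^p\le\theta\int_{B_{L_j}}|Du_j|^p+C(p,\gamma,\theta)\int_{B_{L_j}}|F_j|^p .$$
So we can choose $\tau_j\le1/j$, in terms of $j$, $L_j$, $n$, $p$ and $\gamma$, such that
$$\|u_j-h_j\|_{W^{1,p}(B_{L_j})}\le1/j.$$
By Proposition~\ref{class}, $Dh_j$ is bounded in $L^{p_1}(B_8)$. Hence $|Du_j|^p$ is equi-integrable on $B_8$.

Let $\overline\ba_j$ be the average of $\ba_j$ over $x\in B_8$. The functions $\Theta_{B_8}$ in \eqref{van} are uniformly bounded and tend to zero in $L^1(B_8)$. By equi-integrability,
$$\dv\overline\ba_j(u_j,Du_j)=\dv G_j\ \text{ in }\Omega_j\cap B_8,\qquad G_j\to0\ \text{ in }L^{p'}(B_8).$$

Passing to a subsequence, we may assume that the same alternative for $\Omega_j$ holds for all $j$. If $B_8\subset\Omega_j$, put $U=B_8$, subtract from $u_j$ its mean on $B_8$, and shift $z$ accordingly. If $0\in\partial\Omega_j$, put $U=B_8^+$ and use the Reifenberg coordinates at scale $8$. Along a further subsequence, $u_j\rightharpoonup u$ in $W^{1,p}(B_8)$, with $\avg_{B_8}|Du|^p\le2^n$ and $u=0$ a.e.\ on $B_8\setminus U$. By Proposition~\ref{hom}, $u$ solves \eqref{lim} in $U$ for some $\ba\in\cA(\gamma')$, and
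\begin{equation}\label{cor}
(|Du_j|-C_*|Du|)_+\to0\quad\text{in }L^p(B_8).
\end{equation}
On $B_8\setminus U$ we used equi-integrability and the fact that $Du_j=0$ for $x_n<-8\delta_j$.

We claim that $\|Du\|_{L^s(B_1)}\le C(n,p,\gamma,s)$. In case (I) this follows from Propositions~\ref{int} and~\ref{bdry}. In case (II) we may assume that the scales $\ell_j$ are bounded or tend to infinity.

If they are bounded, Proposition~\ref{class} and the John--Nirenberg inequality give
$$\osc_{B_8}h_j\le CL_j^{-\beta}(K_j\ell_j+1)\to0,$$
so $u$ is constant. If $\ell_j\to\infty$, then \eqref{zbmo} shows that the mean oscillation of $\overline\ba_j(\cdot,\xi)$ on each bounded interval tends to zero. Since the $\overline\ba_j$ are locally equicontinuous in $\xi$, a subsequence converges, for a.a.\ $z$ and all $\xi$, to a map independent of $z$. This map is $\ba$, and the claim follows from the Lipschitz estimate of Proposition~\ref{class}.

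The claim determines $C_0$ so that $g=C_*|Du|$ satisfies $\int_{B_1}g^s\le C_0$. For large $j$, \eqref{cor} contradicts the choice of $u_j$.
\end{proof}

\section{Global gradient estimates}\label{Sec6}

We conclude with an exit time argument, as in \cite{AM}.

\begin{proof}[Proof of Theorems~\ref{Thm1} and~\ref{Thm2}]
For $n\ge3$ put $\eps_0=(s_0(n,p,\gamma')-p^\sharp)/2$. Under the hypotheses of either theorem we can choose $s>pq$ so that (I) or (II) holds, with $K=1+M/\ell$ in the second case. Let $\eps>0$ and $N\ge1$ be constants to be fixed below, and take $\delta,L,\tau$ from Lemma~\ref{main}. Set
$$H=|Du|^p+\tau^{-1}|F|^p,\qquad\lambda_0^p=\frac1{|B_{R/(45L)}|}\int_\Omega H,\qquad E(t)=\int_{\{|Du|>t\}}|Du|^p .$$

Let $\lambda>\lambda_0$. For a.a.\ $y\in\Omega$ with $|Du(y)|>\lambda$ there is $r\in(0,R/(45L))$ such that
$$\avg_{B_r(y)}H=\lambda^p,\qquad\avg_{B_\rho(y)}H\le\lambda^p\quad\text{for }\rho\ge r .$$
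By Vitali's lemma, there are disjoint balls $B^i$ of this kind whose dilates $5B^i$ cover $\{|Du|>\lambda\}$ up to a null set.

Fix $B^i=B_r(y)$. If $B_{40r}(y)\subset\Omega$, put $y'=y$ and $r'=5r$. Otherwise choose $y'\in\partial\Omega\cap B_{40r}(y)$ and put $r'=45r$. In both cases $5B^i\subset B_{r'}(y')$, $Lr'\le R$, and $\avg_{B_\rho(y')}H\le2^n\lambda^p$ for $\rho\ge r'$. After the scaling of Section~\ref{Sec3}, Lemma~\ref{main} provides $g\ge0$ with
$$\int_{5B^i}g^s\le C\lambda^s|B^i|,\qquad\int_{5B^i}(|Du|-g)_+^p\le C\eps\lambda^p|B^i| .$$
Where $|Du|>N\lambda$, either $|Du|\le2(|Du|-g)$ or $N\lambda<|Du|<2g$. Hence
$$\int_{5B^i\cap\{|Du|>N\lambda\}}|Du|^p\le C(\eps+N^{p-s})\lambda^p|B^i| .$$
The equality $\int_{B^i}H=\lambda^p|B^i|$ also gives
$$\tfrac12\lambda^p|B^i|\le\int_{B^i\cap\{|Du|>\lambda/4\}}|Du|^p+\tau^{-1}\int_{B^i\cap\{|F|^p>\tau\lambda^p/4\}}|F|^p .$$
Summing over $i$, we arrive at
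$$E(N\lambda)\le C(\eps+N^{p-s})\Big(E(\lambda/4)+\tau^{-1}\int_{\{|F|^p>\tau\lambda^p/4\}}|F|^p\Big),$$
with $C=C(n,p,\gamma,s)$.

For $T>N\lambda_0$ let $I_T=\int_0^Tt^{pq-p-1}E(t)\,dt$, which is finite. Multiply the last inequality by $\lambda^{pq-p-1}$ and integrate over $(\lambda_0,T/N)$. This gives
$$I_T\le C_1(\eps+N^{p-s})N^{pq-p}I_T+C_2\lambda_0^{pq-p}\int_\Omega|Du|^p+C_2\int_\Omega|F|^{pq},$$
where $C_1=C_1(n,p,q,\gamma,s)$, while $C_2$ depends also on $N$, $\eps$ and $\tau$. Since $pq<s$, we can fix first $N$ and then $\eps$ so that the coefficient of $I_T$ on the right is at most $1/2$. This fixes $\delta$, independently of $K$.

Testing \eqref{1} with $u$ gives $\int_\Omega|Du|^p\le C\int_\Omega|F|^p$. By H\"older's inequality, the middle term is then at most $C(|\Omega|/R^n)^{q-1}\int_\Omega|F|^{pq}$. Letting $T\to\infty$ proves \eqref{CZ}.
\end{proof}

\section{Limitations of the gradient estimates}\label{Sec7}

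We use two anisotropic operators which are exchanged by a symmetry of the cone $\{|x'|=|x''|\}$. This device is due to Fern\'andez-Real \cite{FR}, who used it to construct homogeneous singular solutions for $p=2$ and $n=4$. An explicit subsolution allows us to treat every $p$, and also smooth dependence on $z$.

\begin{proof}[Proof of Theorem~\ref{Thm3}]
Write $x=(x',x'',t)\in\mr^k\times\mr^k\times\mr^{n-2k}$, and let $S$ exchange $x'$ and $x''$. Put $D=B_1\cap\{|x'|>|x''|\}$. By the assumption on $pq$, we can fix $\alpha$ with
$$\max\Big\{0,\frac{p-k}{p-1}\Big\}<\alpha<1-\frac{2k}{pq}.$$

\textit{Step 1: a subsolution.} For $x'\ne0$, the $p$-Laplacian of $|x'|^\alpha$ is a positive multiple of $|x'|^{(\alpha-1)(p-1)-1}$. Moreover $|D^i|x|^\alpha|\le C|x'|^{\alpha-i}$ for $i=1,2$. So we can fix $\kappa\in(0,1/2)$ small enough for $|x'|^\alpha-\kappa^\alpha|x|^\alpha$ to be $p$-subharmonic in $\{x'\ne0\}$. Let $T(x',x'',t)=(x',\kappa x'',t)$, and put
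$$\ba_+(\xi)=|T\xi|^{p-2}T^2\xi,\qquad\ba_-(\xi)=S\ba_+(S\xi),\qquad W(x)=|x'|^\alpha-\kappa^\alpha|T^{-1}x|^\alpha .$$
Then $\dv\ba_+(DW)\ge0$ in the cone $\mathcal K=\{W>0\}$, and $\overline{\mathcal K}\setminus\{0\}\subset\{|x'|>|x''|\}$. Also $W\in W^{1,p}(\mathcal K\cap B_1)$, because $p(1-\alpha)<k$.

\textit{Step 2: symmetric solutions.} Let $\psi$ be smooth and nondecreasing, with $\psi(z)+\psi(-z)=1$ and $\psi(z)=1$ for $z\ge1$. Define
$$\ba(z,\xi)=\psi(z)\ba_+(\xi)+\psi(-z)\ba_-(\xi).$$
This map has the regularity required in (1), and $\ba(-z,-S\xi)=-S\ba(z,\xi)$. It commutes with the group $G=O(k)\times O(k)$ acting on $(\xi',\xi'')$.

For $j\ge1$, the Leray--Lions theorem in the subspace of $G$-invariant functions gives an invariant $U_j\in W_0^{1,p}(D)$ with
$$-\dv\ba(jU_j,DU_j)=1\quad\text{in }D.$$
Averaging over $G$ shows that all test functions are allowed. The $U_j$ are nonnegative and are bounded in $W^{1,p}\cap L^\infty$.

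Extend $U_j$ by zero, and put $u_j=U_j-U_j\circ S$ and $f=\operatorname{sign}(|x'|-|x''|)$. If $\varphi\in C_0^\infty(B_1)$ is $G$-invariant, then $\varphi-\varphi\circ S$ vanishes on $\partial D$. Therefore
$$\int_{B_1}\langle\ba(ju_j,Du_j),D\varphi\rangle=\int_D\langle\ba(jU_j,DU_j),D(\varphi-\varphi\circ S)\rangle=\int_{B_1}f\varphi .$$
By averaging, the two outer integrals agree for all test functions. Write $-f=\dv(|F|^{p-2}F)$ with a bounded field $F$, by integrating $f$ in $x_1$. Since $\ba$ is $(p-1)$-homogeneous in $\xi$, the function $ju_j$ solves \eqref{1} with the nonlinearity $\ba$ and the datum $jF$.

Along a subsequence $U_j\rightharpoonup U\ge0$. By Proposition~\ref{hom}, $-\dv\ba_+(DU)=1$ in $D$. As above, $u=U-U\circ S$ is a bounded solution of \eqref{1} with the datum $F$, for the nonlinearity equal to $\ba_+$ if $z\ge0$ and to $\ba_-$ if $z<0$. If \eqref{CZ} held for all $ju_j$ with one constant, then $DU$ would belong to $L^{pq}$. So both assertions follow once we show that $DU\notin L^{pq}(D)$.

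\textit{Step 3: the singularity.} By the weak Harnack inequality, $U$ is bounded below by a positive constant on compact subsets of $D$. One such subset is the union of the translates of $\overline{\mathcal K}\cap\partial B_{1/2}$ by the vectors $(0,0,t)$ with $|t|\le1/4$. Comparing $U$ with a small multiple of $W$ on the corresponding translates of $\mathcal K\cap B_{1/2}$, we obtain
$$U(x',x'',t)\ge cW(x',x'',0)\ge c'|x'|^\alpha\qquad\text{for }2|x''|\le|x'|\le\tfrac14,\ |t|\le\tfrac14 .$$
Suppose that $DU\in L^{pq}$. For a.a.\ $t$, Morrey's embedding in $\mr^{2k}$ shows that $U(\cdot,\cdot,t)$ is H\"older continuous with exponent $1-2k/(pq)>\alpha$. It vanishes at the origin, since $U=0$ outside $D$. This contradicts the lower bound.
\end{proof}

\end{document}
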